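\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cc}{C_{\rm c}^\infty}

\begin{document}

\title{Wightman fields whose double cone algebras are not factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Algebraic Quantum Field Theory, local von Neumann algebras, generalized free fields, unique continuation}

\begin{abstract}
We show that the von Neumann algebra of a double cone in the vacuum representation of a Wightman theory can have a non-trivial centre. For one explicit tensor field on four-dimensional Minkowski space this happens at exactly one radius. With countably many fields it happens at any prescribed countable set of radii, and the time-slice axiom holds as well. All the examples have a mass gap and satisfy the nuclearity condition. The proofs rest on unique continuation for waves in one extra dimension.
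\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction, main result}
The von Neumann algebra $\A(O)$ generated by quantum fields in a double cone $O$ is commonly expected to be a factor. This means that no non-trivial observable in $O$ commutes with all the other observables in $O$. The structure of these algebras has been studied since the work of Haag \& Schroer \cite{HS} and Guenin \& Misra \cite{GM}. The factor property holds for the free field \cite{Ar64} and for conformal theories \cite{BGL}, and it holds in general if double cones are replaced by wedges \cite{Dr}. On the other hand, Borchers noted in 1967 that even a weak form of it had not been derived from the axioms \cite{Bo67}.

The main general result is due to Buchholz, D'Antoni and Fredenhagen \cite{BDF}, building on \cite{Fr,BW}. If a Wightman theory satisfies the nuclearity condition and has a scaling limit, then
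\begin{equation}\label{eq:BDF}
\A(O)\cong \mathfrak{R}\,\overline{\otimes}\,\mathfrak{Z},
\end{equation}
where $\mathfrak{R}$ is the hyperfinite factor of type ${\rm III}_1$ and $\mathfrak{Z}$ is the centre of $\A(O)$. The theorem gives no information on $\mathfrak{Z}$. The familiar conclusion that all double cone algebras are isomorphic needs $\mathfrak{Z}=\mathbb{C}\one$ as an additional input, see the surveys \cite{BH,Yn05}. To our knowledge, the literature contains neither a proof of this for Wightman fields nor a counterexample.

\medskip

We answer the question in the negative. Let $O_r=\{|t|+|x|<r\}$ be the double cone of radius $r$ in four-dimensional Minkowski space. Let $\phi_j$, $j\geq 1$, be independent free scalar fields of masses $\pi j$, and consider the Hermitian Wightman field
\begin{equation}\label{eq:T}
T_{\mu\nu}=\partial_\mu\partial_\nu\sum_{j\geq1}\phi_j .
\end{equation}
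For the local algebras generated by $T_{\mu\nu}$ we prove in Theorem \ref{thm:one} that
\[
\A(O_r)\cap\A(O_r)'\cong
\begin{cases} L^\infty(\R) & \text{if } r=1,\\ \mathbb{C} & \text{if } r\neq 1.\end{cases}
\]
This theory has a unique vacuum and a mass gap, and it satisfies the hypotheses of \cite{BDF}. Thus the centre cannot be removed from \eqref{eq:BDF}.

The field \eqref{eq:T} violates the time-slice axiom, but imposing that axiom does not help. In Theorem \ref{thm:two} we construct, for any countable set $Q\subset(0,\infty)$, a theory of countably many tensor fields which has all the above properties, satisfies the time-slice axiom, and for which $\A(O_r)$ is not a factor whenever $r\in Q$. If $Q$ is dense, the double cones with non-trivial centre form a basis of the topology of Minkowski space.

The mechanism is as follows. A Weyl operator commutes with \eqref{eq:T} in $O_r$ if and only if the classical field which it generates is an affine function on $O_r$. The central element corresponds to the function $t$. The difficulty is to show that it belongs to the algebra, and the only obstruction turns out to be the constant function $1$. To deal with it, we view the classical field as the restriction of a five-dimensional wave. Unique continuation determines this wave on a ball, which at $r=1$ just closes up around the extra dimension. At that radius the function $t$ can still be realized with finite norm, whereas the function $1$ cannot.

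Several ingredients are known. The five-dimensional wave equation goes back to Dyson \cite{Dy}, and underlies the timelike tube theorem of Borchers and Araki \cite{Bo61,Ar63b}. For generalized free fields as boundary values see \cite{DR}. Dybalski and Wrochna \cite{DW} obtain inclusions of algebras from unique continuation at a boundary by passing to orthogonal complements, and we argue in this way to show that our central elements are local. Derivatives of generalized free fields were used to violate Haag duality in \cite{Yn94,GLW,GY}.

\subsection{Plan of the paper}
Section \ref{sec:abstract} reduces the problem to a statement on classical solutions and supplies the unique continuation lemma. Section \ref{sec:one} treats the field \eqref{eq:T}. Section \ref{sec:two} contains the models with the time-slice property, and ends with a question which we leave open. Appendix \ref{app} collects the known results on second quantization and nuclearity that we use, and checks the hypotheses of \cite{BDF}.

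\section{Abstract setup}\label{sec:abstract}

\subsection{Notation}
Points of Minkowski space are written $y=(t,x)\in\R\times\R^3$, and $\Box=\partial_t^2-\Delta_x$. The open ball of radius $r$ in $\R^3$ is $B_r$. With an extra variable $z\in\R$ we set
\[
\tilde B_r=\{|x|^2+z^2<r^2\}\subset\R^4,\qquad
\tilde O_r=\{|t|+(|x|^2+z^2)^{1/2}<r\}\subset\R^5 .
\]
Distributional pairings are denoted by $\langle\cdot,\cdot\rangle$. Test functions and Cauchy data are real. A polynomial of degree $<0$ is zero.

\subsection{Framework and a criterion}\label{ss:framework}
By a \emph{tower} we mean a countable family of masses $m_j>0$ whose counting function $\mathcal{N}(m)=\#\{j\,|\,m_j\leq m\}$ is polynomially bounded. Put $\omega_j=(-\Delta+m_j^2)^{1/2}$. Let $\X$ be the real Hilbert space of families $\zeta=(q_j,p_j)_j$ of Cauchy data on $\R^3$, with norm and symplectic form
\[
\|\zeta\|^2=\sum_j\big(\|\omega_j^{1/2}q_j\|^2_{L^2}+\|\omega_j^{-1/2}p_j\|^2_{L^2}\big),\qquad
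\sigma(\zeta,\zeta')=\sum_j\big(\langle q_j,p_j'\rangle-\langle p_j,q_j'\rangle\big).
\]
Let $\zeta_j(t)=\cos(t\omega_j)q_j+\omega_j^{-1}\sin(t\omega_j)p_j$ be the corresponding solution of $(\Box+m_j^2)\zeta_j=0$. The norm is conserved, so
\begin{equation}\label{eq:L2}
\sum_j m_j\|\zeta_j(t)\|_{L^2}^2\leq\|\zeta\|^2,\qquad t\in\R .
\end{equation}

A \emph{weight} is a real family $a=(a_j)$ bounded by a polynomial in $m_j$. For a Schwartz function $f$ on $\R^4$ and any $N\in\mathbb{N}$, the field equation and \eqref{eq:L2} give
\begin{equation}\label{eq:decay}
|\langle\zeta_j,f\rangle|\leq m_j^{-2N-1/2}\,\|\zeta\|\,\|\Box^Nf\|_{L^1_tL^2_x}.
\end{equation}
Hence
\[
F_a\zeta:=\sum_j a_j\zeta_j
\]
is a tempered distribution, and $\langle F_a\zeta,f\rangle$ is continuous in $\zeta$. By the Riesz theorem there is a unique $v_a(f)\in\X$ such that
\begin{equation}\label{eq:v}
\sigma(\zeta,v_a(f))=\langle F_a\zeta,f\rangle,\qquad \zeta\in\X .
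\end{equation}

Let $W(\zeta)$ be the Weyl operators in the vacuum representation, see Appendix \ref{app}. The generator of $s\mapsto W(sv_a(f))$ is the smeared generalized free field $\phi_a=\sum_ja_j\phi_j$, where the $\phi_j$ are independent free fields of masses $m_j$. We write $\partial^n\phi_a$ for the tensor field $\partial_{\mu_1}\cdots\partial_{\mu_n}\phi_a$.

\begin{definition}
A \emph{model} is a tower together with a countable set of fields $\partial^n\phi_a$. For $O\subset\R^4$ open, $\X(O)$ is the closed real span of the vectors $v_a(\partial^\alpha f)$, where $\partial^n\phi_a$ belongs to the model, $|\alpha|=n$ and $f\in\Cc(O)$. The \emph{local algebras} are
\[
\A(O):=\{W(\zeta)\,|\,\zeta\in\X(O)\}''.
\]
\end{definition}

By strong continuity of $W$, the algebra $\A(O)$ is generated by the bounded functions of the fields of the model smeared in $O$. The net $\A$ is local and Poincar\'e covariant. It has a unique vacuum and a mass gap. A partition of unity shows that it is additive.

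Let $K^\sigma$ denote the symplectic complement of $K\subset\X$. If $\X(\R^4)^\sigma=\{0\}$, the vacuum is cyclic for the fields. They then satisfy all the Wightman axioms on the Fock space of the tower, being derivatives of generalized free fields \cite{Gr}.

\begin{lemma}\label{lem:criterion}
Let $O$ be open and connected.
\begin{enumerate}
\item $\zeta\in\X(O)^\sigma$ if and only if, for each field $\partial^n\phi_a$ of the model, $F_a\zeta$ is a polynomial of degree $<n$ on $O$.
\item The centre of $\A(O)$ is generated by the $W(\xi)$ with $\xi$ in
\[
\X(O)\cap\X(O)^\sigma=\{\xi\in\X(O)^\sigma\,|\,\sigma(\zeta,\xi)=0\text{ for all }\zeta\in\X(O)^\sigma\}.
\]
In particular, $\A(O)$ is a factor if and only if this space is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:v}, $\zeta\in\X(O)^\sigma$ means that all derivatives of order $n$ of $F_a\zeta$ vanish on $O$. This gives (1). Statement (2) follows from Proposition \ref{prop:araki} and from $K^{\sigma\sigma}=K$ for closed subspaces $K$.
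\end{proof}

We call the elements of $\X(O)\cap\X(O)^\sigma$ \emph{central vectors} for $O$.

\subsection{Unique continuation in an extra dimension}
Fix $M\geq0$. A \emph{bulk solution} is a distribution $u$ on $\R^5$ with
\[
(\Box-\partial_z^2+M^2)u=0
\]
which is even in $z$, smooth in $z$ with values in $\mathcal{D}'(\R^4_y)$, and smooth in $t$ with values in $\mathcal{D}'(\R^4_{x,z})$.

Suppose that $m_j^2=M^2+\kappa_j^2$ with $\kappa_j\geq0$, and let $a$ be a weight. Then for $\zeta\in\X$,
\begin{equation}\label{eq:bulk}
u(y,z)=\sum_ja_j\zeta_j(y)\cos\kappa_jz
\end{equation}
is a bulk solution. Indeed, the series converges in $C^\infty(\R_z;\mathcal{D}')$ by \eqref{eq:decay}. It converges in $C^\infty(\R_t;\mathcal{D}')$ because the Fourier transform in $z$ of a test function decays rapidly. In particular $u(\cdot,0)=F_a\zeta$, and the Cauchy data of $u$ at $t=0$ are obtained term by term.

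\begin{lemma}\label{lem:ucp}
A bulk solution satisfies $u(\cdot,0)=0$ on $O_r$ if and only if its Cauchy data at $t=0$ vanish on $\tilde B_r$.
\end{lemma}

\begin{proof}
By finite propagation speed, the second condition is equivalent to $u=0$ on $\tilde O_r$. This implies the first.

For the converse we use the following form of Holmgren's theorem \cite[Thm.~8.6.8]{Ho}. Let $X_1\subset X_2$ be open convex sets and $P$ a differential operator with constant coefficients. If every characteristic hyperplane meeting $X_2$ also meets $X_1$, then every distributional solution of $Pw=0$ in $X_2$ which vanishes in $X_1$ vanishes in $X_2$.

Assume $u(\cdot,0)=0$ on $O_r$. By evenness $\partial_zu(\cdot,0)=0$. Hence $w=\one_{\{z>0\}}u$ solves the equation on $O_r\times\R$, which contains $X_2=\tilde O_r$. It vanishes on $X_1=\tilde O_r\cap\{z<0\}$. A characteristic hyperplane has the form $\{t=e\cdot(x,z)+t_0\}$ with $|e|=1$. If it meets $X_2$, then $|t_0|<r$, and so it contains the point $(t_0-\epsilon e_4,0,-\epsilon)\in X_1$ for small $\epsilon>0$. Thus $w=0$ on $\tilde O_r$, and $u=0$ there by evenness.
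\end{proof}

\section{A single tensor field}\label{sec:one}

\subsection{Setup}
In this section $m_j=\kappa_j=\pi j$ for $j\geq1$, $M=0$ and $a_j=1$. The model consists of the one field $T=\partial^2\phi_a$ from \eqref{eq:T}.

Let $\T=\R/2\Z$, whose points we represent by $z\in[-1,1]$. The Cauchy data of \eqref{eq:bulk} are
\[
q(x,z)=\sum_{j\geq1}q_j(x)\cos\pi jz,\qquad p(x,z)=\sum_{j\geq1}p_j(x)\cos\pi jz .
\]
This identifies $\X$ with the space of pairs $(q,p)\in H^{1/2}(\R^3\times\T)\oplus H^{-1/2}(\R^3\times\T)$ which are even in $z$ and have \emph{zero mean} in $z$. The symplectic form becomes $\langle q,p'\rangle-\langle p,q'\rangle$. By \eqref{eq:L2},
\begin{equation}\label{eq:E}
E(x):=\sum_{j\geq1}j\,q_j(x)^2\quad\text{is integrable on }\R^3 .
\end{equation}

Let $D_r$ be the image of $\tilde B_r$ in $\R^3\times\T$. An affine function $c(x)+bt$ is itself a bulk solution, so we can subtract it from $u$ and apply Lemma \ref{lem:ucp}. With Lemma \ref{lem:criterion} this gives
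\begin{equation}\label{eq:comm}
\zeta\in\X(O_r)^\sigma\iff
\begin{array}{l} q=c(x)\text{ and }p=b\text{ on }D_r\\ \text{for some affine function $c$ and some }b\in\R .\end{array}
\end{equation}

If $r>1$, then $D_r$ contains the whole circle over each $x$ with $|x|^2<r^2-1$. The zero mean condition therefore yields
\begin{equation}\label{eq:large}
c=0\ \text{ and }\ b=0\qquad\text{if }r>1 .
\end{equation}
Letting $r\to\infty$ we get $\X(\R^4)^\sigma=\{0\}$, so the Wightman axioms hold.

\subsection{The central vector}
Let $\tau(x)=(r^2-|x|^2)^{1/2}$ for $x\in B_r$, and let $U=\{x\in B_r\,|\,\tau(x)<1\}$. Define
\[
s_r(x,z)=\frac{\one_{\{|z|<\tau(x)\}}-\tau(x)}{1-\tau(x)}\quad\text{for }x\in U,
\]
and $s_r=0$ for $x\notin U$. This function is even and has zero mean in $z$. For $x\in U$ its Fourier coefficients are
\begin{equation}\label{eq:sj}
s_{r,j}(x)=\frac{2\sin(\pi j\tau(x))}{\pi j\,(1-\tau(x))}.
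\end{equation}

Assume now $r\leq1$. Then $U$ has full measure in $B_r$, and $s_r=1$ a.e.\ on $D_r$. Since $1-\tau\geq|x|^2/2$,
\[
\|s_r\|_{L^2}^2=\int_{B_r}\frac{2\tau}{1-\tau}\,dx\leq\int_{B_1}\frac{4\,dx}{|x|^2}<\infty .
\]
Thus $\xi_r:=(0,s_r)$ is a non-zero element of $\X$, and $\xi_r\in\X(O_r)^\sigma$ by \eqref{eq:comm}. For $\zeta$ as in \eqref{eq:comm}, the zero mean of $q$ gives
\begin{equation}\label{eq:pair}
\sigma(\zeta,\xi_r)=\int_{B_r}\frac{1}{1-\tau}\int_{|z|<\tau}q\,dz\,dx=\int_{B_r}\frac{2\tau(x)}{1-\tau(x)}\,c(x)\,dx .
\end{equation}
As $\tau$ is radial, the right-hand side is a positive multiple of $c(0)$.

\begin{lemma}\label{lem:central}
Let $r\leq1$. The vector $\xi_r$ is central for $O_r$ if and only if $r=1$.
\end{lemma}

\begin{proof}
If $r<1$, there is a smooth, compactly supported, even function $q$ of zero mean in $z$ which equals $1$ on $D_r$. Then $\zeta=(q,0)\in\X(O_r)^\sigma$ and $\sigma(\zeta,\xi_r)>0$.

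Let $r=1$ and $\zeta\in\X(O_1)^\sigma$. By Lemma \ref{lem:criterion} and \eqref{eq:pair}, we have to show $c(0)=0$. The Hausdorff--Young and H\"older inequalities give, for a.e.\ $x$,
\[
\|q(x,\cdot)\|_{L^4(\T)}\leq C\Big(\sum_j|q_j(x)|^{4/3}\Big)^{3/4}\leq C\,E(x)^{1/2}\Big(\sum_jj^{-2}\Big)^{1/4}.
\]
The arc $\{\tau(x)<|z|\leq1\}$ has length $2(1-\tau)\leq2|x|^2$. Using the zero mean of $q$ again, we obtain for a.e.\ $x\in B_1$
\[
2\tau(x)|c(x)|=\Big|\int_{\tau(x)<|z|\leq1}q(x,z)\,dz\Big|\leq C'|x|^{3/2}E(x)^{1/2}.
\]
By \eqref{eq:E}, the function $\tau^2c^2|x|^{-3}$ is integrable on $B_1$. This forces $c(0)=0$.
\end{proof}

\subsection{Computation of the centre}
Lemma \ref{lem:central} already shows that $\A(O_1)$ is not a factor. To find all central vectors we use a standard fact:
\begin{equation}\label{eq:null}
\text{an element of $H^{-1/2}_{\rm loc}$ supported in a smooth hypersurface is zero.}
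\end{equation}
Indeed, after localizing and flattening the hypersurface, the Fourier transform is a polynomial in the normal frequency $k$, while $\int(1+|k|)^{-1}dk=\infty$.

\begin{lemma}\label{lem:all}
Let $\zeta$ be a central vector for $O_r$. Then $\zeta\in\R\xi_r$ if $r\leq1$, and $\zeta=0$ if $r>1$.
\end{lemma}

\begin{proof}
Let $V$ be the complement of $\overline{D_r}$ in $\R^3\times\T$. If $\theta\in\Cc(V)$ is odd in $z$, then $(\partial_z\theta,0)$ and $(0,\partial_z\theta)$ lie in $\X(O_r)^\sigma$ by \eqref{eq:comm}. Hence $\langle q,\partial_z\theta\rangle=\langle p,\partial_z\theta\rangle=0$. For even $\theta$ this holds by parity, so
\begin{equation}\label{eq:dz}
\partial_zq=\partial_zp=0\quad\text{on }V .
\end{equation}

Let $c,b$ be as in \eqref{eq:comm}. For a.e.\ $x\in U$, the function $q(x,\cdot)$ equals $c(x)$ on $\{|z|<\tau\}$, is constant on the complementary arc, and has zero mean. It therefore equals $c(x)s_r(x,\cdot)$. By \eqref{eq:sj}, $\sum_jj\,s_{r,j}(x)^2=\infty$ for $x\in U$. So \eqref{eq:E} implies $c=0$.

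If $r>1$ we also have $b=0$ by \eqref{eq:large}. If $r\leq1$ we replace $\zeta$ by $\zeta-b\xi_r$, which preserves \eqref{eq:dz}. It remains to prove the following claim: if $w\in H^{-1/2}(\R^3\times\T)$ has zero mean in $z$, vanishes on $D_r$, and satisfies $\partial_zw=0$ on $V$, then $w=0$.

The fibres of $V$ over $U$ are arcs. Hence $w=h(x)$ on $V\cap(U\times\T)$ for some $h\in H^{-1/2}_{\rm loc}(U)$. Consider the distribution $\tilde w=h(x)\one_{\{|z|>\tau(x)\}}$ on $U\times\T$. Near the hypersurface $\{|z|=\tau(x)\}$, in the coordinates $(x,|z|-\tau(x))$, it is the tensor product of $h$ with an $L^2_{\rm loc}$ function. Thus $\tilde w\in H^{-1/2}_{\rm loc}$, and \eqref{eq:null} gives $w=\tilde w$ on $U\times\T$. The zero mean condition reads $(1-\tau)h=0$, so $w=0$ over $U$.

Over $\{|x|>r\}$ the distribution $w$ is independent of $z$, and hence zero. Over $\{|x|^2<r^2-1\}$ it is zero by assumption. Its Fourier coefficients in $z$ are thus elements of $H^{-1/2}(\R^3)$ supported in $\{|x|=r\}\cup\{|x|^2=r^2-1\}$. They vanish by \eqref{eq:null}.
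\end{proof}

Lemmas \ref{lem:criterion}, \ref{lem:central} and \ref{lem:all} give our first main result.

\begin{theorem}\label{thm:one}
Let $\A$ be the net generated by the Wightman field \eqref{eq:T}. Then $\A(O_r)$ is a factor for every $r\neq1$, whereas
\[
\A(O_1)\cap\A(O_1)'=\{W(s\xi_1)\,|\,s\in\R\}''\cong L^\infty(\R).
\]
\end{theorem}

The generator of the centre is $\sum_j\int s_{1,j}(x)\phi_j(0,x)\,dx$, with $s_{1,j}$ given by \eqref{eq:sj}. By Appendix \ref{app}, the net satisfies the nuclearity condition and has the split property, and $\A(O_1)\cong\mathfrak{R}\,\overline\otimes\,L^\infty(\R)$.

\begin{corollary}
The net is not continuous from the outside: $\A(O_1)\neq\bigcap_{r>1}\A(O_r)$.
\end{corollary}

\begin{proof}
Take $f\in\Cc(O_1)$ with $\int tf\,dy\neq0$. For $r>1$ and $\zeta\in\X(O_r)^\sigma$ we have $F_a\zeta=0$ on $O_r$ by \eqref{eq:large}. Hence $v_a(f)\in\X(O_r)$. On the other hand $\sigma(\xi_1,v_a(f))=\int tf\,dy\neq0$, so $v_a(f)\notin\X(O_1)$. Now use Proposition \ref{prop:araki}.
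\end{proof}

\section{Models with the time-slice property}\label{sec:two}

\subsection{Setup}
A model has the \emph{time-slice property} if $\A(S)$ consists of all bounded operators for every slab $S=(t_1,t_2)\times\R^3$. Equivalently, $\X(S)^\sigma=\{0\}$. This fails in Section \ref{sec:one}, because data supported in $\{|z|>1/2\}$ do not reach $z=0$ for $|t|<1/2$.

Fix $r>0$ and $M>0$, and consider the tower
\[
m_j=(M^2+\kappa_j^2)^{1/2},\qquad\kappa_j=\pi j/r,\qquad j\geq0 .
\]
The model $\mathfrak{M}(r,M)$ consists of the fields
\begin{equation}\label{eq:Tk}
T^{(k)}=\partial^{2k}\sum_{j\geq0}m_j^{1-2k}\phi_j,\qquad k=0,1,2,\dots
\end{equation}
We write $F_k\zeta=\sum_jm_j^{1-2k}\zeta_j$. By Lemma \ref{lem:criterion}, for connected $O$,
\begin{equation}\label{eq:comm2}
\zeta\in\X(O)^\sigma\iff F_k\zeta\text{ is a polynomial of degree $<2k$ on $O$ for all }k\geq0 .
\end{equation}
For $k\geq1$, \eqref{eq:L2} shows that the series for $F_k\zeta$ converges absolutely in $L^2(\R^3)$, uniformly in $t$.

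\begin{lemma}\label{lem:slice}
The model $\mathfrak{M}(r,M)$ has the time-slice property.
\end{lemma}

\begin{proof}
Let $\zeta\in\X(S)^\sigma$ and $k\geq1$. On $S$, the function $F_k\zeta$ is a polynomial which is square integrable in $x$ at each time, so it vanishes. Suppose $\zeta\neq0$, and let $i$ be the least index with $\zeta_i\neq0$. The masses increase strictly, so dominated convergence gives $m_i^{2k-1}F_k\zeta\to\zeta_i$ as $k\to\infty$. Thus $\zeta_i$ vanishes on $S$, and hence everywhere. This is a contradiction.
\end{proof}

\subsection{The symplectic complement of the double cone}
We use the bulk solution \eqref{eq:bulk} with the weight $a_j=m_j$. It is $2r$-periodic in $z$, and its value at $z=0$ is $F_0\zeta$. Put $\epsilon_0=1$ and $\epsilon_j=2$ for $j\geq1$. Define $\xi$ by the Cauchy data
\begin{equation}\label{eq:xi2}
q_j=0,\qquad p_j=(-1)^j\epsilon_j\,m_j^{-1}\one_{B_r}.
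\end{equation}
It belongs to $\X$ since $\sum_jm_j^{-3}<\infty$.

\begin{lemma}\label{lem:xi2}
We have $\xi\in\X(O_r)^\sigma$.
\end{lemma}

\begin{proof}
The bulk solution of $\xi$ vanishes at $t=0$, where its time derivative is
\[
\one_{B_r}(x)\sum_{j\geq0}(-1)^j\epsilon_j\cos\kappa_jz=2r\,\one_{B_r}(x)\sum_{l\in\Z}\delta(z-r-2rl).
\]
This is zero on $\tilde B_r$, so $F_0\xi=0$ on $O_r$ by Lemma \ref{lem:ucp}.

By finite propagation speed, $\xi_j=(-1)^j\epsilon_jm_j^{-2}\sin m_jt$ on $O_r$. Hence $\nabla_xF_k\xi=0$ and $(-\partial_t^2)^kF_k\xi=F_0\xi=0$ on $O_r$. So $F_k\xi$ is there a polynomial in $t$ of degree $<2k$.
\end{proof}

The next lemma is the main step. Unique continuation confines the data to a region of width $O(|x|^2)$ in $z$. The moments in $z$ then vanish at $x=0$ to a higher order than their degree as polynomials in $x$ allows.

\begin{lemma}\label{lem:q}
If $\zeta=(q_j,p_j)_j\in\X(O_r)^\sigma$, then $q_j=0$ on $B_r$ for all $j$.
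\end{lemma}

\begin{proof}
\emph{Step 1: support of the data.} Since $F_0\zeta=0$ on $O_r$, Lemma \ref{lem:ucp} shows that $u(0,\cdot,\cdot)$ vanishes on $\tilde B_r$. By periodicity, the distribution
\[
\nu(x,z):=u(0,x,z+r)=\sum_j(-1)^jm_jq_j(x)\cos\kappa_jz
\]
vanishes on the two open balls of radius $r$ centred at $(0,\pm r)$. Therefore, within $B_r\times[-r,r]$, it is supported in the set where
\begin{equation}\label{eq:supp}
|z|\leq r-(r^2-|x|^2)^{1/2}\leq|x|^2/r .
\end{equation}

\emph{Step 2: an entire function.} For $\chi\in\Cc(B_r)$, the periodic distribution $\int\nu(x,z)\chi(x)\,dx$ vanishes near $z=\pm r$. Let $\nu_\chi$ be its restriction to $(-r,r)$, which has compact support. For $\lambda\in\mathbb{C}$ put $\kappa^2=\lambda-M^2$ and
\[
G_\chi(\lambda):=\langle\nu_\chi,\cos\kappa z\rangle .
\]
This is an entire function of $\lambda$. From
\[
\int_{-r}^r\cos\kappa z\,\cos\kappa_jz\,dz=(-1)^j\,\frac{2\kappa\sin\kappa r}{\lambda-m_j^2}
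\]
we obtain, for $\lambda$ different from all $m_j^2$,
\begin{equation}\label{eq:G}
G_\chi(\lambda)=2\kappa\sin(\kappa r)\sum_j\frac{m_j\langle q_j,\chi\rangle}{\lambda-m_j^2}.
\end{equation}
To justify the termwise integration, convolve in $z$ with an even approximate identity. The left-hand side converges because the distribution vanishes near $\pm r$. The right-hand side converges by dominated convergence, since $\sum_jm_j^{-1}|\langle q_j,\chi\rangle|<\infty$ by \eqref{eq:L2}.

Letting $\lambda\to m_j^2$ in \eqref{eq:G} gives
\begin{equation}\label{eq:values}
G_\chi(m_j^2)=(-1)^j\,\frac{2r}{\epsilon_j}\,m_j\langle q_j,\chi\rangle .
\end{equation}
For $|\lambda|<M^2$, expanding \eqref{eq:G} gives
\[
G_\chi(\lambda)=-2\kappa\sin(\kappa r)\sum_{l\geq1}\lambda^{l-1}\langle(F_l\zeta)(0,\cdot),\chi\rangle .
\]
The factor $\kappa\sin\kappa r$ is entire in $\lambda$. By \eqref{eq:comm2}, there are thus polynomials $P_k$ on $\R^3$, independent of $\chi$, such that
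\begin{equation}\label{eq:Pk}
G_\chi^{(k)}(0)=\int P_k\,\chi\,dx,\qquad\deg P_k\leq2k+1 .
\end{equation}

\emph{Step 3: $G_\chi$ is a polynomial.} We also have $G_\chi^{(k)}(0)=\langle\nu_\chi,e_k\rangle$, where $e_k(z)=\partial_\lambda^k\cos\kappa z|_{\lambda=0}$. The power series of the cosine shows that $e_k$ is $z^{2k}$ times an entire function.

Choose $\theta\in\Cc((-2r,2r))$ equal to $1$ near $[-r,r]$. Let $0<\delta\leq1/2$, and apply \eqref{eq:Pk} to $\chi(\cdot/\delta)$. In view of \eqref{eq:supp},
\begin{equation}\label{eq:scale}
\delta^3\int P_k(\delta x)\chi(x)\,dx=\big\langle\nu,\ \chi(x/\delta)\,\theta(z/\delta^2)\,e_k(z)\big\rangle .
\end{equation}
The test function on the right is supported in the compact set $\{|x|\leq r/2,\ |z|\leq r/2\}$. On this set $\nu$ has a finite order $N$, which does not depend on $k$. The derivatives of the test function up to order $N$ are $O(\delta^{4k-2N})$. Hence \eqref{eq:scale} is $O(\delta^{4k-2N})$ as $\delta\to0$.

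The left-hand side of \eqref{eq:scale} is a polynomial in $\delta$ of degree at most $2k+4$. For $k>N+2$ it must therefore vanish identically. Evaluating this polynomial at $\delta=1$, we get $G_\chi^{(k)}(0)=0$ for all $k>N+2$.

\emph{Step 4: conclusion.} By \eqref{eq:values} and \eqref{eq:L2},
\[
\sum_j\frac{|G_\chi(m_j^2)|^2}{m_j}\leq4r^2\|\chi\|_{L^2}^2\|\zeta\|^2<\infty .
\]
Since $\sum_jm_j^{-1}=\infty$, the polynomial $G_\chi$ is zero. By \eqref{eq:values}, $\langle q_j,\chi\rangle=0$ for all $j$ and all $\chi\in\Cc(B_r)$.
\end{proof}

\subsection{Prescribed radii}
By combining the three lemmas we obtain our second main result.

\begin{theorem}\label{thm:two}
Let $Q\subset(0,\infty)$ be countable. There is a Wightman theory of countably many Hermitian tensor fields on four-dimensional Minkowski space with the following properties.
\begin{enumerate}
\item It has a unique vacuum, a mass gap and the time-slice property.
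\item Its net $\A$ satisfies the nuclearity condition and has the split property.
\item For every $r\in Q$, the algebra $\A(O_r)$ is not a factor.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider first $\mathfrak{M}(r,M)$ and the vector $\xi$ from \eqref{eq:xi2}. For $\zeta\in\X(O_r)^\sigma$, Lemma \ref{lem:q} gives
\[
\sigma(\zeta,\xi)=\sum_j(-1)^j\epsilon_jm_j^{-1}\int_{B_r}q_j\,dx=0 .
\]
Together with Lemma \ref{lem:xi2}, this shows that $\xi$ is a non-zero central vector for $O_r$.

Now choose a sequence $r_1,r_2,\dots$ of positive numbers which contains $Q$, and put $M_n=n+r_1+\dots+r_n$. Take the disjoint union of the towers of the models $\mathfrak{M}(r_n,M_n)$, with all their fields. Its counting function satisfies
\begin{equation}\label{eq:count}
\mathcal{N}(m)\leq\sum_{n:\,M_n\leq m}(1+r_nm/\pi)\leq m+m^2 ,
\end{equation}
so this is again a model. Its local subspaces are the direct sums $\X(O)=\bigoplus_n\X_n(O)$ of those of the constituents.

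By Lemma \ref{lem:slice}, $\X(S)^\sigma=\{0\}$ for every slab $S$. This gives (1) and the Wightman axioms. The $n$-th summand contains a non-zero central vector for $O_{r_n}$, which gives (3). Statement (2) follows from \eqref{eq:count} and Proposition \ref{prop:nuc}.
\end{proof}

By covariance, both theorems apply to all Poincar\'e transforms of the double cones in question.

\medskip

None of our examples satisfies Haag duality, $\A(O)=\A(O')'$, where $O'$ is the causal complement. To see this, let $\xi$ be one of the central vectors for $O_r$ constructed above. Choose $\zeta$ with a single non-zero component $q_j\in\Cc(B_r)$ such that $\sigma(\zeta,\xi)\neq0$. By finite propagation speed $W(\zeta)\in\A(O_r')'$, but $\zeta\notin\X(O_r)$. Our results therefore do not decide whether the factor property follows once Haag duality is added to the axioms.

\appendix
\section{Second quantization and nuclearity}\label{app}

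\subsection{Fock space}
The map $\zeta\mapsto(\omega_j^{1/2}q_j+{\rm i}\omega_j^{-1/2}p_j)_j$ identifies $\X$ with the complex Hilbert space $\bigoplus_jL^2(\R^3)$, and $\sigma$ with the imaginary part of the scalar product. On the symmetric Fock space, with vacuum $\Omega$ and Hamiltonian $H$, the Weyl operators satisfy
\[
W(\zeta)W(\zeta')={\rm e}^{-\frac{\rm i}{2}\sigma(\zeta,\zeta')}W(\zeta+\zeta'),\qquad(\Omega|W(\zeta)\Omega)={\rm e}^{-\|\zeta\|^2/4}.
\]
They are strongly continuous in $\zeta$. For a closed real subspace $K\subset\X$ let $R(K)=\{W(\zeta)\,|\,\zeta\in K\}''$. If $\xi\neq0$, the Stone--von Neumann theorem gives $R(\R\xi)\cong L^\infty(\R)$.

\begin{proposition}[Araki \cite{Ar63a}]\label{prop:araki}
For closed real subspaces $K,K_1,K_2$ one has
\[
R(K)'=R(K^\sigma),\qquad R(K_1)\cap R(K_2)=R(K_1\cap K_2).
\]
Moreover, $W(\zeta)\in R(K)$ if and only if $\zeta\in K$.
\end{proposition}

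\subsection{Nuclearity and the split property}
The \emph{nuclearity condition} \cite{BW,BDF} requires that for each double cone $O$ and each $\beta>0$ the map $\A(O)\ni A\mapsto{\rm e}^{-\beta H}A\Omega$ be nuclear. Its nuclearity index has to be at most $\exp(C\beta^{-n})$ for small $\beta$, with some constants $C,n$. By \cite{BDF}, this implies the \emph{split property}: if $O,\hat O$ are double cones with $\overline{O}\subset\hat O$, there is a type I factor between $\A(O)$ and $\A(\hat O)$.

For the net generated by all the free fields $\phi_j$ of a tower, Buchholz and Junglas \cite{BJ} (see also \cite{Fe}) bound the index for $O_\rho$ by
\begin{equation}\label{eq:BJ}
\exp\Big(C\,(\rho/\beta)^3\sum_j\big|\log(1-{\rm e}^{-\beta m_j/2})\big|\Big),\qquad\rho>1/\min_jm_j,\quad0<\beta\leq\rho .
\end{equation}

\begin{proposition}\label{prop:nuc}
A model with $\mathcal{N}(m)\leq m+m^2$ satisfies the nuclearity condition and has the split property.
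\end{proposition}

\begin{proof}
Its local algebras are contained in those of the fields $\phi_j$, so \eqref{eq:BJ} applies. As there is a lowest mass, $\mathcal{N}(m)\leq Cm^2$. The sum in \eqref{eq:BJ} equals
\[
\frac\beta2\int_0^\infty\frac{\mathcal{N}(m)}{{\rm e}^{\beta m/2}-1}\,dm\leq C'\beta^{-2}.
\]
The condition thus holds with $n=5$.
\end{proof}

This covers the models of both Theorem \ref{thm:one} and Theorem \ref{thm:two}.

\subsection{Scaling limit}
The remaining hypothesis for \eqref{eq:BDF} concerns one field $\Phi$ of the theory with vanishing one-point function \cite{Fr,BDF}. Put $f_s=Z(s)f(\cdot/s)$ for a suitable function $Z>0$. As $s\to0$, the norms $\|\Phi(f_s)\Omega\|$ have to converge for all $f$, with a non-zero limit for some $f$. In addition, $\|\Phi(f_s)^*\Phi(f_s)\Omega\|$ and $\|\Phi(f_s)\Phi(f_s)^*\Omega\|$ have to stay bounded. For generalized free fields the latter requirement follows from the former by Wick's theorem.

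Let $w_f(m)=\|\phi(f)\Omega\|^2$, where $\phi$ is the free field of mass $m$. This function is continuous and rapidly decreasing on $[0,\infty)$. For $\Phi=T_{00}$ in \eqref{eq:T} and $Z(s)=s^{-1/2}$,
\[
\|\Phi(f_s)\Omega\|^2=s\sum_{j\geq1}w_{\partial_t^2f}(s\pi j)\longrightarrow\frac1\pi\int_0^\infty w_{\partial_t^2f}(m)\,dm .
\]
For $\Phi=T^{(0)}$ in \eqref{eq:Tk} and $Z(s)=s^{-3/2}$,
\[
\|\Phi(f_s)\Omega\|^2=s\sum_{j\geq0}(sm_j)^2w_f(sm_j)\longrightarrow\frac r\pi\int_0^\infty m^2w_f(m)\,dm .
\]
Hence \eqref{eq:BDF} applies to the theories of Theorems \ref{thm:one} and \ref{thm:two}.

\end{document}
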